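\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\begin{document}

\title{Next-to-Leading Order QCD Calculation of the $\eta'-g-g$
Contribution to Inclusive Decay $B\to\eta' X_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contribution of the $\eta'-g-g$ vertex to $B\to\eta'X_s$ that is induced
by the four-quark ($\Delta F_1$) part of the penguin transition is factorized
at leading power in the region of fast $\eta'$. Its spectrum is a calculable
integral of the measured $B\to X_s\gamma$ spectrum, so that no model of Fermi
motion is needed. We give this relation in closed form at next-to-leading
order in $\alpha_s$, for the asymptotic $\eta'$ distribution amplitude. It
requires a quark--gluon jet function at order $\alpha_s^2$, which we determine
from the large-$x$ limit of the structure function $F_L$. The new corrections
raise the rate by 45--85\%. The resulting branching ratio is
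$(3.0^{+2.2}_{-1.2})\times10^{-6}$, about one percent of the observed one.
\end{abstract}

The decay $B\to\eta'X_s$ with a fast $\eta'$ has a branching ratio of
$(4.2\pm0.9)\times10^{-4}$ \cite{exp,CKLZ}. One proposed explanation is the
penguin transition $b\to sg^*$ followed by $g^*\to\eta'g$ \cite{AS}. Muta and
Yang \cite{MY} obtained the $\eta'-g-g$ coupling from the triangle anomaly,
normalized it to $\eta'\to\gamma\gamma$, and found
$Br(b\to sg\eta')=(4.9\pm0.5)\times10^{-4}$. Their coupling depends on the
gluon virtuality $q^2$ only through $\alpha_s$. Kagan and Petrov \cite{KP}
argued instead that it falls like $1/q^2$, which makes the rate much smaller.
This fall-off is found in the hard-scattering approach \cite{vertex}, and data
on $\Upsilon(1S)\to\eta'X$ disfavor a slowly varying coupling \cite{Ups}. To
our knowledge, however, all evaluations of the rate use the three-body final
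state at lowest order, corrected at most by the quark loops in $b\to sg^*$
\cite{HL}. The motion of the $b$ quark is modelled or ignored. The
factorization analysis of Chay, Kim, Leibovich and Zupan \cite{CKLZ} treats
this motion systematically, but it stops one power of $1/m_b$ before the
dominant term of Ref.~\cite{MY} appears.

Here we factorize that term, eliminate the $B$ meson structure from it, and
calculate it at next-to-leading order (NLO). The main result is eq.(19). We use
soft-collinear effective theory (SCET) and published loop amplitudes, which are
quoted where needed. The NLO calculation becomes possible because the
lowest-order amplitude does not depend on how the $s$ quark and the gluon share
their energy. Only one average of the hard amplitude and one average of the jet
function are then required. The first can be taken from exclusive $B$ decays,
and the second can be extracted from deep inelastic scattering.

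We use the operators $Q_1,\dots,Q_6$ and the NDR scheme of Ref.~\cite{BBNS},
neglect $V_{ub}$ and $m_s$, and write
\[
V=V_{cb}V_{cs}^*,\quad C_+=C_4+C_6,\quad a_s=\frac{\alpha_s(\mu)}{4\pi},\quad
\ell=\ln\frac{m_b^2}{\mu^2},\quad C_X=C_F-\frac{C_A}{2}.
\]
The part of the Hamiltonian that drives the mechanism is
\begin{equation}
\frac{G_F}{\sqrt2}\,V\,2C_+\,[\bar s\gamma_\mu(1-\gamma_5)T^ab]
\sum_q\bar q\gamma^\mu T^aq . \tag{1}
\end{equation}
Thus $C_+$ plays the role of $a_s\Delta F_1$ in Ref.~\cite{MY}. Let
$\langle\eta'(p)|\bar q\gamma^\mu\gamma_5q|0\rangle=-if^qp^\mu$ and
$f=f^u+f^d+f^s$. We take the asymptotic distribution amplitude
$\phi(u)=6u(1-u)$, for which the leading-twist two-gluon amplitude vanishes.
Emission of the gluon from the quark and from the antiquark gives
\begin{equation}
\Big\langle\eta'(p)\,g^b(k)\Big|\sum_q\bar q\gamma^\mu T^aq\Big|0\Big\rangle
=-ig\,\delta^{ab}\,\frac f4\,
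\frac{{\rm Tr}[\slashed\varepsilon^*\slashed k\gamma^\mu\slashed p\gamma_5]}
{2p\cdot k}, \tag{2}
\end{equation}
where $\int du\,\phi/u=3$ has cancelled a factor $1/N_c$. This is the known
vertex function $H(q^2)=4\pi\alpha_sf/q^2$ \cite{vertex}. The axial octet
current drops out by charge conjugation. By the Chisholm identity, eqs.(1) and
(2) give the amplitude
\begin{equation}
-ig\frac{G_F}{\sqrt2}\,VC_+f\;\bar u_s\,
\frac{\slashed k\slashed\varepsilon^*\slashed p
-\slashed p\slashed\varepsilon^*\slashed k}{2p\cdot k}
(1-\gamma_5)T^bu_b . \tag{3}
\end{equation}

Define $E=(E_{\eta'}+|\vec p\,|)/2$ and $P_+=M_B-2E$. The measurements select
the endpoint region $P_+\ll m_b$. There $p\simeq m_b\bar n/2$, while the $s$
quark and the gluon form a jet along the opposite light-like direction $n$. If
the gluon carries the fraction $\tau$ of the jet energy, then $q^2=\tau m_b^2$.
Since $\bar u_s\slashed k=0$ at leading power, the fraction in eq.(3) reduces
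to $\slashed\varepsilon^*_\perp$. In operator form,
\begin{equation}
\langle\eta'X|{\cal H}|\bar B\rangle=-i\frac{G_F}{\sqrt2}Vf\int_0^1d\tau\,
h(\tau)\,\langle X|\bar\Psi(\tau)(1-\gamma_5)b_v|\bar B\rangle ,\qquad
\bar\Psi=\bar\chi\slashed{\cal A}_\perp . \tag{4}
\end{equation}
Here $b_v$ is the heavy quark field, and $\chi$ and
${\cal A}_\perp=gA_\perp+\dots$ are the gauge-invariant collinear fields. In
$\bar\Psi(\tau)$ the gluon field carries the fraction $\tau$. At tree level
$h(\tau)=C_+$.

Beyond tree level we follow Beneke and J\"ager \cite{BJ1,BJ2}, who match the
four-quark operators onto two SCET operators. In the first, the meson
multiplies the full QCD $b\to s$ current. It describes the two-body decay
$b\to s\eta'$ with its ordinary bremsstrahlung. The second is the operator in
eq.(4). By the \emph{$\eta'-g-g$ contribution} $\Gamma$ we mean the part of the
rate that is quadratic in the flavor-singlet coefficient $h$ of the second
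operator. It is gauge invariant, and at lowest order it is the endpoint limit
of the $|\Delta F_1|^2$ term of Ref.~\cite{MY}, evaluated with the vertex (2).

We now factorize $\Gamma$. The operator (4) already carries the full power
suppression of this term, so no subleading Lagrangian insertions are needed.
Soft gluons decouple from the color-singlet $\eta'$. They are removed from the
jet by the field redefinition $\chi\to S_n\chi$,
${\cal A}\to S_n{\cal A}S_n^\dagger$, with $S_n$ a soft Wilson line \cite{BPS}.
The Wilson lines between the quark and the gluon cancel, and the operator
becomes $\bar\Psi(\tau)(1-\gamma_5)S_n^\dagger b_v$. The sum over $X$ therefore
splits into a collinear and a soft sum. For a jet momentum $r$ with
$r_\perp=0$, the collinear sum is
\begin{equation}
\sum_X(2\pi)^3\delta^4(r-p_X)\langle0|\Psi(\tau')|X\rangle
\langle X|\bar\Psi(\tau)|0\rangle
=\frac{\slashed n}{2}\,\bar n\cdot r\;J_B(r^2;\tau,\tau'). \tag{5}
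\end{equation}
The Dirac structure is fixed by $\slashed n\Psi=0$ and parity. The same
expression with $\chi$ in place of $\Psi$ defines the ordinary jet function
$J(r^2)=\delta(r^2)+O(\alpha_s)$. The soft sum thus has the same Wilson lines
and the same Dirac trace as in a two-body decay, and it gives the leading shape
function $S(\omega)$ of $B\to X_s\gamma$.

The normalization follows from the two-body case. A vertex
$(G_F/\sqrt2)A\,m_b\bar\chi(1+\gamma_5)b_v$ gives the width
$G_F^2|A|^2m_b^3/16\pi$, distributed in $E$ as
$2m_b\int d\omega\,S\,J$. Replacing $m_b^2J$ by $J_B$, we obtain
\begin{equation}
\frac{d\Gamma}{dE}=\frac{G_F^2m_b^2|V|^2f^2}{8\pi}\int d\omega\,S(\omega)
\int d\tau\,d\tau'\,h(\tau)h^*(\tau')\,
J_B\big(m_b(P_+-\omega);\tau,\tau'\big). \tag{6}
\end{equation}
The photon spectrum obeys \cite{BPS,SIMBA}
\begin{equation}
\frac{d\Gamma_\gamma}{dE}=\frac{G_F^2\alpha m_b^5|V|^2}{32\pi^4}
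|C_7^{\rm incl}|^2h_\gamma^2\int d\omega\,S(\omega)\,
2m_bJ\big(m_b(P_+-\omega)\big), \tag{7}
\end{equation}
where $C_7^{\rm incl}$ is independent of $\mu$, and at one loop
\cite{SIMBA,jet}
\begin{align}
h_\gamma&=1+a_sC_F\Big(-\frac{\ell^2}{2}+\frac{5\ell}{2}-6
-\frac{\pi^2}{12}\Big),\nonumber\\
\int_0^{s}ds'J(s')&=1+a_sC_F\,(2L^2-3L+7-\pi^2),\qquad
L=\ln\frac{s}{\mu^2}. \tag{8}
\end{align}
After a Laplace transformation in $P_+$, the shape function cancels in the
ratio of eqs.(6) and (7) at every order in $\alpha_s$.

At lowest order the state in eq.(5) is a quark and a gluon. The phase space
gives $d\tau/16\pi^2$. The color, spin and polarization sums give
$2g^2C_F(1-\tau)$. Hence
\begin{equation}
J_B^{(0)}(s;\tau,\tau')=C_Fa_s\,2(1-\tau)\,\delta(\tau-\tau')\,\theta(s).
\tag{9}
\end{equation}
Lowest-order jet functions of this kind appear in Ref.~\cite{Paz}. For any
function of $\tau$ let a bar denote the average with this weight, and let
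${\cal J}$ be the integrated jet function:
\[
\bar h=2\int_0^1d\tau\,(1-\tau)h(\tau),\qquad
{\cal J}(s)=\int d\tau\,d\tau'J_B(s;\tau,\tau').
\]
If $h$ is constant at tree level, then
\begin{equation}
\int d\tau\,d\tau'\,h(\tau)h^*(\tau')J_B(s;\tau,\tau')
=|\bar h|^2{\cal J}(s)+O(\alpha_s^3). \tag{10}
\end{equation}
To see this, write $h=\bar h+\delta h$ with $\delta h=O(\alpha_s)$. The terms
linear in $\delta h$ vanish against eq.(9), because $\overline{\delta h}=0$.
All other terms containing $\delta h$ are $O(\alpha_s^3)$. We therefore need
$\bar h$ at one loop and ${\cal J}$ at order $\alpha_s^2$.

We begin with $\bar h$. The one-loop graphs without a penguin contraction are
those of spectator scattering in $B\to M_1M_2$. In terms of the kernels of
Ref.~\cite{BJ2}, eqs.(26) and (27) there, they give
$h=\frac12\int du\,\phi(u)(H^{\rm II}_{3L}-H^{\rm II}_{3R})$, that is,
\[
h(\tau)=C_++\frac{a_s}{3}\int_0^1du\,\phi(u)\,
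[\,C_4r_1+C_3r_2-C_6r_3-C_5r_4\,].
\]
The kernels $r_i(u,v)$ are taken at $v=1-\tau$. With $\bar u=1-u$ they obey
\cite{BJ2}
\[
r_3(u,v)=-r_1(\bar u,v)+(4C_F-C_A)\Big[r_2(\bar u,v)+\frac3u\Big],\qquad
r_4(u,v)=r_2(\bar u,v)+\frac6u .
\]
In the exclusive decay they are integrated with the weight $\phi(v)/3(1-v)$ of
the second meson. For an asymptotic $\phi$ this weight equals $2(1-\tau)$,
which is exactly the weight in eq.(9). The averages
$R_i=\frac13\int du\,\phi(u)\,\bar r_i$ are therefore those of
Ref.~\cite{BJ1}:
\begin{align}
R_1={}&C_F\Big[-\frac{\ell^2}{2}+\frac\ell2+\frac92-\frac{3\pi^2}{4}
+2i\pi\Big]\nonumber\\
&+C_X\Big[\Big(2+\frac{2\pi^2}{3}\Big)\ell-\frac{74}{5}-2\pi^2
+\frac{32}{5}\zeta_3-i\pi\Big(1+\frac{2\pi^2}{5}\Big)\Big],\nonumber\\
R_2={}&3\ell-\frac{163}{20}+\frac{\pi^2}{3}-\frac{14}{5}\zeta_3
+i\pi\Big(-3+\frac{2\pi^2}{15}\Big). \tag{11}
\end{align}

The flavor-singlet penguin contractions are not included in Ref.~\cite{BJ2}.
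At this order the $q\bar q$ pair is created by one virtual gluon, so it can end
as a color singlet only if it emits the real gluon itself. The only graphs are
then the quark loops in $b\to sg^*$, followed by eq.(2). They add $a_sP(\tau)$
to $h$, where \cite{BBNS}
\begin{align}
P={}&C_1\Big[\frac23\ell+\frac23-G(s_c)\Big]
+C_3\Big[\frac43\ell+\frac43-G(0)-G(1)\Big]\nonumber\\
&+C_+\Big[\frac{10}{3}\ell-3G(0)-G(s_c)-G(1)\Big], \tag{12}
\end{align}
$s_c=m_c^2/m_b^2$, and
$G(z)=-4\int_0^1du\,u\bar u\ln(z-u\bar u\tau-i0)$. The $u$ integral gives
\[
G=\frac23\Big[\frac53-\ln z+\frac{4z}{\tau}
-\Big(1+\frac{2z}{\tau}\Big)\beta\lambda\Big],\qquad
\beta=\sqrt{1-\frac{4z}{\tau}},\quad\lambda=\ln\frac{\beta+1}{\beta-1},
\]
with $z\to z-i0$. The $\tau$ average is elementary, since
$d\lambda/d\tau=1/\tau\beta$. With $\beta$ and $\lambda$ taken at $\tau=1$,
\[
\bar G(z)=\frac23\Big[\frac{19}{6}-\ln z-26z-(1-10z)\beta\lambda
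-6z^2\lambda^2\Big].
\]
In particular $\bar G(0)=19/9+2\pi i/3$ and $\bar G(1)=0.047$. Collecting the
terms, we find
\begin{equation}
\bar h=C_++a_s\Big[C_+R_1+C_3R_2-C_5(R_2+6)-\frac73C_6(R_2+3)+\bar P\Big].
\tag{13}
\end{equation}

Next we determine ${\cal J}$. The nonsinglet coefficient function $C_L(x)$ of
the longitudinal structure function factorizes at $x\to1$ with a subleading jet
function \cite{ASS}. This is the function defined in eq.(5), for the following
reason. The leading SCET vector current is transverse and does not contribute
to $F_L$. At the next order the longitudinal current is
$\int d\tau\,h_L(\tau)\bar\Psi(\tau)\chi_{\bar n}$, where $\chi_{\bar n}$
annihilates the incoming quark. The remaining terms of this order contain
either a transverse derivative, which vanishes for $r_\perp=0$, or a gluon
collinear to the target. For an on-shell quark target, target-collinear loops
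and radiation outside the jet give only scaleless integrals. In the
$\overline{\rm MS}$ scheme we therefore have
\begin{equation}
C_L(x)=4\int d\tau\,d\tau'\,h_L(\tau)h_L^*(\tau')\,
J_B\big(Q^2(1-x);\tau,\tau'\big), \tag{14}
\end{equation}
up to terms that vanish at $x=1$. The factor 4 is fixed by the lowest-order
value $C_L=4C_Fa_s$.

The coefficient $h_L$ was calculated by Vladimirov, Moos and Scimemi
\cite{VMS}. With $L_Q=\ln(Q^2/\mu^2)$,
\begin{align}
h_L(\tau)=1+a_s\Big\{&C_F(-L_Q^2+L_Q-3+\zeta_2)-C_A\frac{\ln\tau}{1-\tau}
\nonumber\\
&-C_X\frac{\ln(1-\tau)}{\tau}\big[2L_Q+\ln(1-\tau)-4\big]\Big\}. \tag{15}
\end{align}
It is constant at tree level, so eq.(10) applies to eq.(14) as well. The
averages of $-\ln\tau/(1-\tau)$, $-\ln(1-\tau)/\tau$ and $\ln^2(1-\tau)/\tau$
are $2$, $2(\zeta_2-1)$ and $4(\zeta_3-1)$. Using $C_A=2C_F-2C_X$, we get at
$\mu=Q$
\begin{equation}
|\bar h_L|^2=1+a_s\big[C_F(2+2\zeta_2)+C_X(16-16\zeta_2-8\zeta_3)\big].
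\tag{16}
\end{equation}
The two-loop coefficient function is known \cite{FL}. Its large-$x$ limit at
$\mu=Q$, with $L=\ln(1-x)$ and $\beta_0=11C_A/3-2n_f/3$, is
\begin{align}
\frac{C_L}{4C_Fa_s}=1+a_s\Big\{&2C_FL^2
+\big[C_F-8(\zeta_2-1)C_X-\beta_0\big]L+\frac{19}{6}\beta_0\nonumber\\
&-C_F\Big(\frac{47}{6}+4\zeta_2\Big)
+C_X\Big(12\zeta_3-8\zeta_2-\frac23\Big)\Big\}. \tag{17}
\end{align}
Apart from $a_s$, the function ${\cal J}$ depends only on $s/\mu^2$. Dividing
eq.(17) by eq.(16) therefore gives it for all $\mu$, now with
$L=\ln(s/\mu^2)$:
\begin{align}
{\cal J}(s)=C_Fa_s\Big(1+a_s\Big\{&2C_FL^2
+\big[C_F-8(\zeta_2-1)C_X-\beta_0\big]L+\frac{19}{6}\beta_0\nonumber\\
&-C_F\Big(\frac{59}{6}+6\zeta_2\Big)
+C_X\Big(20\zeta_3+8\zeta_2-\frac{50}{3}\Big)\Big\}\Big). \tag{18}
\end{align}

We can now remove the shape function, by the weight-function method that
relates $B\to X_u\ell\nu$ to $B\to X_s\gamma$ \cite{weight}. Define $w$ by
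${\cal J}(s)=C_Fa_s\int_0^sds'\,w(s')J(s-s')$. Inserting this into eqs.(6) and
(10) and comparing with eq.(7), we obtain
\begin{equation}
\boxed{\;\frac{d\Gamma}{dE}=\frac{\pi^2C_F\alpha_sf^2}{\alpha\,m_b^3}
\left|\frac{\hat h}{C_7^{\rm incl}}\right|^2
\int_E^{M_B/2}dE'\;w\big(2m_b(E'-E)\big)\,\frac{d\Gamma_\gamma}{dE'}\;}
\tag{19}
\end{equation}
with $\hat h=\bar h/h_\gamma$. From eqs.(8) and (18),
\begin{align}
w(s)&=1+a_s\Big[-(\beta_0+2\gamma)\ln\frac{s}{\mu^2}+\Delta\Big],\qquad
\gamma=-2C_F+4(\zeta_2-1)C_X,\nonumber\\
\Delta&=\frac{19}{6}\beta_0-\frac{101}{6}C_F
+C_X\Big(20\zeta_3+8\zeta_2-\frac{50}{3}\Big). \tag{20}
\end{align}
To first order in $a_s$, $\hat h$ is given by eq.(13) with $R_1$ replaced by
$9.70-4.10\,\ell+10.97\,i$. The Sudakov double logarithms have cancelled in
both $w$ and $\hat h$. For four light flavors $\beta_0+2\gamma=2.14$ and
$\Delta=0.52$.

There are two independent checks. The first is scale independence. The
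standard anomalous dimension matrix gives
\[
\frac{dC_+}{d\ln\mu^2}=a_s\Big[\frac23C_1+\frac{13}{3}C_3+\frac73C_4-3C_5
-\frac{14}{3}C_6\Big].
\]
By eqs.(8) and (11)--(13), the coefficient of $a_s\ell$ in $\hat h$ is this
same bracket plus $\gamma C_+$. Hence $d\ln|\hat h|^2/d\ln\mu^2=-2\gamma a_s$,
and $\alpha_s|\hat h|^2w$ is independent of $\mu$ at NLO. The constant $\gamma$
in $\hat h$ comes from $B$ decay graphs, while the one in $w$ comes from the
two-loop $F_L$. Their agreement tests eqs.(6) and (14) together.

The second check is a direct calculation of the $n_f$ terms of ${\cal J}$.
Multiply the gluon propagator in the lowest-order graph by
$(-e^{5/3}\mu^2/k^2)^t$. The term linear in $t$, with $t\to\beta_0a_s$,
reproduces one quark loop. After Feynman parametrization the discontinuity is
multiplied by
\[
\frac{\sin\pi t}{\pi t}\Big(\frac{e^{5/3}\mu^2}{s}\Big)^t\,
2\int_0^1d\tau\,(1-\tau)\tau^{-t}=1+t\Big(\frac{19}{6}-L\Big)+O(t^2),
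\]
in agreement with eq.(18).

To obtain a branching ratio, integrate eq.(19) over $E>E_0$. Let $y=E'-E_0$,
and let $\langle\cdots\rangle$ be the average over photons with $E'>E_0$. Then
\begin{equation}
Br=\frac{\pi^2C_F\alpha_sf^2}{\alpha\,m_b^3}
\left|\frac{\hat h}{C_7^{\rm incl}}\right|^2
w\Big(\frac{2m_by_*}{e}\Big)\,\langle y\rangle\,Br_\gamma(E'>E_0),\qquad
\ln y_*=\frac{\langle y\ln y\rangle}{\langle y\rangle}. \tag{21}
\end{equation}
Jensen's inequality gives
$\langle y\rangle\le y_*\le\langle y^2\rangle/\langle y\rangle$, so two moments
of the photon spectrum are enough.

We choose $E_0=2.0$ GeV. This corresponds to $|\vec p\,|>1.89$ GeV and contains
the measured window $|\vec p\,|>2.0$ GeV. For this cut Belle \cite{Belle} finds
$Br_\gamma=3.0\times10^{-4}$, $\langle y\rangle=0.334$ GeV and a variance of
$0.023$ GeV$^2$. Thus $0.33<y_*<0.41$ GeV. We take $y_*=0.37$ GeV; the choice
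affects the result by less than 1\%. The other inputs are $f=0.26$ GeV from
$\eta-\eta'$ mixing \cite{FKS}, $m_b=4.75$ GeV and $|C_7^{\rm incl}|=0.36$
\cite{SIMBA}, $\alpha=1/137$, and $s_c=0.096$, for which
$\bar G(s_c)=2.16+0.56\,i$. Eq.(21) becomes
$Br=8.8\times10^{-4}\,\alpha_s|\hat h|^2w$. With the NLO Wilson coefficients of
Ref.~\cite{BBNS} we get the following values.
\begin{center}
\begin{tabular}{c|ccc}
$\mu$ (GeV)&2.1&4.2&8.4\\ \hline
$\alpha_s$&0.29&0.224&0.186\\
$C_1$&1.137&1.081&1.045\\
$C_3,\ C_5$&0.021, 0.010&0.014, 0.009&0.009, 0.007\\
$C_4,\ C_6$&$-0.051,\ -0.065$&$-0.036,\ -0.042$&$-0.025,\ -0.027$\\ \hline
$-\hat h$&$0.129+0.047i$&$0.115+0.027i$&$0.098+0.017i$\\
$w$&1.07&1.11&1.13\\ \hline
$10^6Br$, quark loops only&3.5&1.7&1.0\\
$10^6Br$, NLO&5.2&3.0&1.8
\end{tabular}
\end{center}
The row ``quark loops only'' uses $\hat h=C_++a_s\bar P$ and $w=1$, which is
the perturbative accuracy of earlier work. The remaining NLO terms raise the
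rate by 45--85\%. Our result is
\begin{equation}
Br(B\to\eta'X_s)\big|_{\eta'gg}=(3.0^{+2.2}_{-1.2})\times10^{-6}, \tag{22}
\end{equation}
where the error is the scale variation only.

We add three remarks. First, at lowest order eq.(19) holds for any vertex
function $H(q^2)$ for which the $\tau$ integral converges. One sets $w=1$ and
replaces $|\hat h|^2$ by the average of $|C_+q^2H(q^2)/4\pi\alpha_sf|^2$. At
leading power the recoil spectrum is then the cumulative photon spectrum,
whatever $H$ is, so its shape does not test the vertex. A constant
$H\simeq1$ GeV$^{-1}$, typical of Ref.~\cite{MY}, multiplies the lowest-order
rate by about 160. This accounts for the order of magnitude found there.

Second, eq.(19) is the leading term in the endpoint expansion. For a massless
$\eta'$, the exact square of eq.(3) replaces the weight $1-\tau$ by
$1-\tau-2\xi+2\xi(1-\xi)/\tau$, with $\xi=r^2/m_b^2$. For $\tau>0.1$ and a
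typical $\xi\simeq0.08$ this suggests power corrections of about 50\%, which
are not included in eq.(22). A non-asymptotic $\phi$ multiplies the tree-level
$h$ by $\frac13\int du\,\phi/u$, and a two-gluon distribution amplitude would
enter at NLO through the quark loops. The factorization argument holds at all
orders provided that the $\tau$ integrals converge. We have established this
only to the order used here.

Third, eq.(22) is not the whole decay rate. The two-body amplitude, the
flavor-nonsinglet terms and their interference with eq.(4) are separate
contributions. So are the terms with the dipole operator, which at the endpoint
turn $\Delta F_1$ in the formula of Ref.~\cite{MY} into $\Delta F_1-F_2/\tau$.
Although $|F_2/\Delta F_1|\simeq0.06$, their $\tau$ integral diverges where the
gluon is soft. They require additional soft functions \cite{CKLZ,BN}, and we
have not calculated them.

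To summarize, the $\Delta F_1$ part of the $\eta'-g-g$ contribution to
$B\to\eta'X_s$ is fixed at leading power by the $\eta'$ distribution amplitudes
and the measured $B\to X_s\gamma$ spectrum. Eqs.(13), (19) and (20) give it at
NLO. The QCD corrections are positive and sizable, but the contribution remains
about one percent of the observed rate.

\end{document}
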